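# Elliptic polylogarithms beyond the sunrise: the five-mass kite and the six-mass tetrahedron to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two-loop kite integral with five different masses and the three-loop vacuum tetrahedron with six different masses in terms of elliptic multiple polylogarithms, to all orders in dimensional regularization. These integrals depend on two and three elliptic curves respectively. We show that the curves decouple: both integrals are finite sums of two basic functions, one polylogarithmic and one attached to a single sunrise curve. We give the complete $\epsilon$-expansion of these functions in closed form, using only algebraic kernels. It follows that, for generic masses, every member of the two-loop two-point family and of the three-loop vacuum family evaluates to elliptic polylogarithms at every order in $\epsilon$.

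## I. Introduction

Precise predictions for pole masses, electroweak observables and the Higgs potential require two-loop self-energies and three-loop vacuum diagrams with several heavy particles. Multiple polylogarithms (MPLs) are not enough to express these integrals.

The simplest example is the sunrise. Bloch and Vanhove wrote the equal-mass sunrise as an elliptic dilogarithm [1]. Broedel, Duhr, Dulat and Tancredi then introduced the elliptic multiple polylogarithms (eMPLs) $\mathrm E_4$ [2,3], which are essentially equivalent to those of Brown and Levin [4]. In ref. [3] they used them to compute the master integrals of the sunrise with three different masses. An $\epsilon$-factorized differential equation for that family was later found in ref. [5].

The sunrise belongs to the family of the kite. For special masses, where only one elliptic curve appears, the kite is known in terms of elliptic polylogarithms or related iterated integrals [6–9]. With five different masses it contains two sunrises with different curves. Giroux, Pokraka, Porkert and Sohnle brought this family into $\epsilon$-form and solved it by iterated integrals over kinematic space, with kernels drawn from both tori [10]. Since eMPLs are defined on one curve, this is not yet a result in terms of eMPLs.

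Closing the kite with a sixth propagator gives the vacuum tetrahedron. For general masses it is evaluated numerically [11]. The most compact results we know are the four-dimensional dispersion integrals of Broadhurst [12] (see also ref. [13]). Their integrands contain complete elliptic integrals whose modulus varies with the integration variable. To our knowledge, neither the general kite nor the general tetrahedron has been expressed through eMPLs, even at the first elliptic order.

In this paper we obtain such expressions to all orders, and we extend the result of ref. [3] from the sunrise to both complete families. We perform the energy integrations by residues, as in loop-tree duality [14] and in Kreimer's treatment of the kite [15]. The new observations are that each resulting term involves at most one curve, and that it can be integrated in closed form.

The paper is organized as follows. Section II fixes the notation. In section III we write the kite in terms of two basic integrals, which we compute in section IV. Section V collects their properties. In section VI we apply them to the tetrahedron and to all other members of the two families, and in section VII we conclude. Two appendices contain the estimates.

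## II. The kite and the tetrahedron: overview

We work in $d=4-2\epsilon$ dimensions with $D_e=m_e^2-k_e^2$ and

$$k_1=k,\quad k_2=k+p,\quad k_3=-k-l,\quad k_4=l,\quad k_5=l-p,\quad k_6=p .$$

With $s=p^2=\omega^2$, the kite and the tetrahedron are

$$K(s)=\int\frac{d^dk\,d^dl}{(i\pi^{d/2})^2}\,\frac1{D_1D_2D_3D_4D_5},\qquad V=\int\frac{d^dp}{i\pi^{d/2}}\,\frac{K(p^2)}{D_6}.\tag{2.1}$$

Their families consist of the integrals with arbitrary integer powers of the $D_e$. During the derivation we take $0<\epsilon<1/2$, where $K$ and $V$ converge absolutely after Wick rotation. We also take $m_1,\dots,m_5>0$, such that $(m_1,m_3,m_4)$ and $(m_2,m_3,m_5)$ satisfy the strict triangle inequalities. These restrictions are lifted at the end by analytic continuation.

We recall the functions of refs. [2,3]. If $y^2$ is a monic quartic in $x$, then $\mathrm E_4$ denotes an iterated integral from $0$ to $x$ of kernels $\psi_n(c,x)$, $n\in\mathbb Z$. We call

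$$\psi_0(0,x)=\frac{c_4}{y},\quad \psi_1(c,x)=\frac1{x-c},\quad \psi_{-1}(c,x)=\frac{y_c}{(x-c)y}-\frac{\delta_{c0}}x,\quad \psi_{-1}(\infty,x)=\frac xy\tag{2.2}$$

the *algebraic kernels*. Here $c_4$ is a constant and $y_c=y(c)$. All other kernels contain the transcendental function $Z_4$, a primitive of a differential of the second kind. Divergences at $x=0$ are shuffle-regularized, with $\int_0^x dx'/x'=\log x$.

## III. The kite as a sum over trees

### A. Two basic integrals

Let $n_0,n_1,n_2$ be future-directed unit timelike vectors, and set $\gamma_1=n_0\cdot n_1$, $\gamma_2=n_0\cdot n_2$, $\gamma_3=n_1\cdot n_2$. These products fill the closure of

$$\mathcal D=\{\gamma_1,\gamma_2>1,\ \mathcal G>0\},\qquad \mathcal G=1+2\gamma_1\gamma_2\gamma_3-\gamma_1^2-\gamma_2^2-\gamma_3^2 .$$

Put $q_i=\mu_in_i$, where the $\mu_i$ may be negative or complex. We consider the denominators $P_j=M_j^2-(q_0+q_j)^2$ for $j=1,2$, together with

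$$P_3=M_3^2-(q_1-q_2)^2\quad\text{(type A)}\qquad\text{or}\qquad P_3=M_3^2-(q_0+q_1+q_2)^2\quad\text{(type B)}.$$

They are proportional to

$$L_1=\gamma_1+\alpha_1,\qquad L_2=\gamma_2+\alpha_2,\qquad L_3=\gamma_3+\beta_1\gamma_1+\beta_2\gamma_2+\alpha_3,$$

where $\alpha_j=(\mu_0^2+\mu_j^2-M_j^2)/(2\mu_0\mu_j)$ for $j=1,2$, and

$$\begin{aligned}\text{A:}&\quad \beta_1=\beta_2=0,&& \alpha_3=\frac{M_3^2-\mu_1^2-\mu_2^2}{2\mu_1\mu_2},\\ \text{B:}&\quad \beta_1=\frac{\mu_0}{\mu_2},\ \ \beta_2=\frac{\mu_0}{\mu_1},&& \alpha_3=\frac{\mu_0^2+\mu_1^2+\mu_2^2-M_3^2}{2\mu_1\mu_2}.\end{aligned}$$

We have $P_1P_2P_3=\pm8(\mu_0\mu_1\mu_2)^2L_1L_2L_3$, with the upper sign for type A. We define

$$J=\int_{\mathcal D}\frac{(4\mathcal G)^{-\epsilon}\,d^3\gamma}{L_1L_2L_3},\tag{3.1}$$

and write $J=\mathcal A(\mu_0,\mu_1,\mu_2|M_1,M_2,M_3)$ or $J=\mathcal B(\mu_0,\mu_1,\mu_2|M_1,M_2,M_3)$ according to the type. We call the parameters *admissible* if the $|P_i|$ are bounded away from zero on $\mathcal D$ and $\beta_2\notin(-\infty,0)$. Then $J$ converges absolutely, as shown in appendix A.

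### B. The energy integrations

Let $p=(\omega,\mathbf 0)$ with $\omega$ on the positive imaginary axis, and let $E_e=(\mathbf k_e^2+m_e^2)^{1/2}$. Then

$$K=\int d\sigma\,I(\omega),\qquad I(\omega)=\int_{-i\infty}^{i\infty}\frac{dk^0\,dl^0}{(2\pi i)^2}\,R_1(k^0)\,R_2(-k^0-l^0)\,R_3(l^0),$$

where $R_1=1/(D_1D_2)$, $R_2=1/D_3$ and $R_3=1/(D_4D_5)$. With $\mathcal N=8/\Gamma(2-2\epsilon)$, the spatial measure is

$$d\sigma=4\pi^{2-d}\,d^{d-1}\mathbf k\,d^{d-1}\mathbf l=\mathcal N\,\big[4\mathbf k^2\mathbf l^2-4(\mathbf k\cdot\mathbf l)^2\big]^{-\epsilon}\,d\mathbf k^2\,d\mathbf l^2\,d(\mathbf k\cdot\mathbf l).$$

Write $R_j(z)=\sum\rho_j/(z-a_j)$, and label each pole by the sign of its real part. This is also the sign of the energy of the line that goes on shell. Closing the two contours gives

$$I=-\sum_{+++,\ ---}\frac{\rho_1\rho_2\rho_3}{a_1+a_2+a_3}.\tag{3.2}$$

Let $*$ stand for either sign. As sums over sign patterns,

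$$(+++)+(---)=(++*)-(+*-)+(*--).$$

The sum over the unrestricted poles rebuilds the corresponding $R_j$. For example, $-\sum\rho_3/(a_1+a_2+a_3)=R_3(-a_1-a_2)$. The residue of $1/D_e$ at $k_e^0=\pm E_e$ is $\mp1/(2E_e)$. Hence $I$ is a sum of eight terms, one for each spanning tree. In each term two lines $a,b$ are on shell, and the other three propagators are multiplied by $+1/(4E_aE_b)$.

To rewrite the measure, take real energies and let $Z$ be the Gram matrix of $(p,k,l)$. Since $\det Z=\omega^2[\mathbf k^2\mathbf l^2-(\mathbf k\cdot\mathbf l)^2]$, we have the Baikov form [16]

$$\omega^{2-2\epsilon}\,d\omega^2\,dk^0\,dl^0\,d\sigma=\mathcal N\,(4\det Z)^{-\epsilon}\prod_{i\le j}dZ_{ij}.\tag{3.3}$$

The right-hand side is unchanged if $(p,k,l)$ is replaced by any three independent line momenta. Fixing $p^2$, $k_a^2$ and $k_b^2$ gives

$$\frac{d\sigma}{4E_aE_b}=\mathcal N\,(m_am_b)^{2-2\epsilon}(4\mathcal G)^{-\epsilon}d^3\gamma .$$

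In each term the three remaining propagators are of type A or B, and so

$$\boxed{\,s\,K(s)=\frac{1}{\Gamma(2-2\epsilon)}\sum_{ab}(m_am_b)^{-2\epsilon}\,X_{ab}(\omega)\,}\tag{3.4}$$

with the following terms. Superscripts give the signs of the energies.

| $ab$ | $(q_0,q_1,q_2)$ | $X_{ab}(\omega)$ |
|---|---|---|
| $1^+4^-$ | $(p,k_1,-k_4)$ | $+\mathcal A(\omega,m_1,m_4\vert m_2,m_5,m_3)$ |
| $2^+5^-$ | $(-p,k_2,-k_5)$ | $+\mathcal A(-\omega,m_2,m_5\vert m_1,m_4,m_3)$ |
| $1^+5^-$ | $(p,k_1,k_5)$ | $-\mathcal B(\omega,m_1,-m_5\vert m_2,m_4,m_3)$ |
| $1^+3^+$ | $(k_1,p,k_3)$ | $-\mathcal B(m_1,\omega,m_3\vert m_2,m_4,m_5)$ |
| $3^-5^-$ | $(-k_5,-p,-k_3)$ | $-\mathcal B(m_5,-\omega,m_3\vert m_4,m_2,m_1)$ |
| $2^+4^-$ | $(-p,k_2,k_4)$ | $-\mathcal B(-\omega,m_2,-m_4\vert m_1,m_5,m_3)$ |
| $2^+3^+$ | $(k_2,-p,k_3)$ | $-\mathcal B(m_2,-\omega,m_3\vert m_1,m_5,m_4)$ |
| $3^-4^-$ | $(-k_4,p,-k_3)$ | $-\mathcal B(m_4,\omega,m_3\vert m_5,m_1,m_2)$ |

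All entries are admissible whenever $\operatorname{Im}\omega>0$. A denominator that contains $\omega$ has the form $E^2-(\omega+E')^2$ with $E,E'$ real, so its modulus is at least $(\operatorname{Im}\omega)^2$. The other denominators are bounded away from zero by the triangle inequalities. Finally, $\beta_2$ is never real.

## IV. The basic integrals in dimensional regularization

We take admissible parameters that are also *generic*. By this we mean that the singular points of the forms (4.5) below do not collide with each other, or with $0$ and $1$, unless they do so identically. This excludes a proper algebraic subset.

### A. Reduction to a two-fold integral

We parametrize $\mathcal D$ by $0<x<1$ and $u,w>0$:

$$\gamma_1=\frac12\Big(x+\frac1x\Big),\qquad \gamma_2=\frac12\Big(u+\frac{1+w}u\Big),\qquad \gamma_3=\frac12\Big(xu+\frac{1+w}{xu}\Big).$$

Then $4\mathcal G=(1/x-x)^2w$ and $d\gamma_2\,d\gamma_3=(1/x-x)\,du\,dw/(4u)$. Moreover,

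$$L_2=\frac{g+w}{2u},\qquad L_3=\frac{(1+\beta_2x)(f+w)}{2xu},$$

where

$$g=(1+b_2u)(1+u/b_2),\qquad f=1+\frac{A\,u+x(x+\beta_2)u^2}{1+\beta_2x}=(1+\xi_+u)(1+\xi_-u).\tag{4.1}$$

Here $b_j+1/b_j=2\alpha_j$ with $|b_j|\ge1$, and we use the abbreviations

$$A=\beta_1(1+x^2)+2\alpha_3x,\quad N=2\alpha_2(1+\beta_2x)-A,\quad N_\pm=N-b_2^{\pm1}(1-x^2),\quad r=\frac{1-x^2}N .$$

By admissibility, $f$ and $g$ avoid $(-\infty,0]$ for $u>0$, and so do $\xi_\pm$ and $\xi_+\xi_-$. We use principal branches for their powers. The integral over $w$ is

$$\int_0^\infty\frac{w^{-\epsilon}\,dw}{(f+w)(g+w)}=\frac{\pi}{\sin\pi\epsilon}\,\frac{f^{-\epsilon}-g^{-\epsilon}}{g-f},\qquad g-f=\frac{u\,N\,(1+ru)}{1+\beta_2x}.$$

With $h=(1/x-x)^{-2\epsilon}$ and $\varphi_1=-d\log L_1$, we obtain

$$J=\frac{\pi}{\sin\pi\epsilon}\int_0^1h\,\Psi\,\varphi_1,\qquad \Psi(x)=\int_0^\infty\big(f^{-\epsilon}-g^{-\epsilon}\big)\frac{r\,du}{1+ru}.\tag{4.2}$$

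The integrand of $\Psi$ is regular at $u=-1/r$, because $f$ and $g$ take the same value there,

$$\kappa=(1-\xi_+/r)(1-\xi_-/r)=\frac{N_+N_-}{(1-x^2)^2}.$$

Thus $\Psi$ is analytic near the interval $(0,1)$. It is $O(1-x)$ as $x\to1$, because of the factor $r$.

### B. Intermezzo: the differential of the inner integral

The next step is a standard manipulation of Euler integrals [17]. Let $d$ act on the parameters at fixed $u$. Define $v_c=c/(1+cu)$, $\theta_c=d\log(1+cu)$ and $t_c=\int_0^\infty f^{-\epsilon}v_c\,du$. Differentiation and partial fractions give

$$\begin{aligned}d(f^{-\epsilon}v_r)-\partial_u(f^{-\epsilon}\theta_r)&=-\epsilon f^{-\epsilon}\sum_{c=\xi_\pm}(\theta_cv_r-v_c\theta_r),\\ \theta_cv_r-v_c\theta_r&=v_r\,d\log(1-c/r)-v_c\,d\log(1-r/c).\end{aligned}\tag{4.3}$$

The total derivative contributes nothing at $u=0$ or $u=\infty$.

Since $t_{\xi_+}+t_{\xi_-}=\int f^{-\epsilon}\,\partial_u\log f\,du=1/\epsilon$, we can write $t_{\xi_\pm}=(1\pm T)/(2\epsilon)$. The function $T$ depends only on $\log z=\log\xi_--\log\xi_+$, and it vanishes at $\log z=0$. Using eq. (4.3) with $r$ replaced by $\xi_+$, so that only $c=\xi_-$ contributes, we find

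$$dT=-\epsilon\Big[d\log z+T\,d\log\frac{(1-z)^2}z\Big].$$

For $|z|\le1$ the solution is

$$\begin{aligned}T(z)&=\epsilon\,\frac{z^\epsilon}{(1-z)^{2\epsilon}}\int_z^1\frac{(1-v)^{2\epsilon}}{v^{1+\epsilon}}\,dv=\frac{{}_2F_1(-2\epsilon,-\epsilon;1-\epsilon;z)-C_\epsilon z^\epsilon}{(1-z)^{2\epsilon}},\\ C_\epsilon&=\frac{\Gamma(1-\epsilon)\Gamma(1+2\epsilon)}{\Gamma(1+\epsilon)}.\end{aligned}\tag{4.4}$$

The first form shows that $T(z)$ expands into MPLs of $z$. We write $T_j=T(b_j^{-2})$, with $\log z=-2\log b_j$.

We now introduce eight logarithmic one-forms in $x$:

$$\begin{aligned}
\varphi_0&=d\log\frac{1-x^2}x,&\varphi_1&=d\log\frac{x}{1+2\alpha_1x+x^2},\\
\varphi_2&=d\log\frac{N_+N_-}{x^2},&\varphi_3&=d\log\frac{N_-}{N_+},\\
\varphi_4&=d\log(\xi_+\xi_-),&\varphi_5&=d\log\frac{(\xi_+-\xi_-)^2}{\xi_+\xi_-},\\
\varphi_6&=d\log\frac{\xi_+}{\xi_-},&\varphi_7&=d\log\frac{1-r/\xi_+}{1-r/\xi_-}.
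\end{aligned}\tag{4.5}$$

Integrating eq. (4.3) over $u$ gives

$$dt_r=-\epsilon\,t_r\,d\log\kappa+\tfrac12\,d\log\frac{\kappa r^2}{\xi_+\xi_-}+\tfrac12T\varphi_7 .$$

The same equation holds for $g$, with $\xi_\pm\to b_2^{\pm1}$ and with the same $\kappa$. We subtract the two equations. If $r<0$, we do so before integrating, so that the pole at $u=-1/r$ cancels. The result is

$$dT=\epsilon\,(\varphi_6-T\varphi_5),\qquad d\Psi=-\epsilon\,(\varphi_2-2\varphi_0)\Psi-\tfrac12\big(\varphi_4+T_2\varphi_3-T\varphi_7\big).\tag{4.6}$$

### C. Back to the basic integrals

At $x=0$ the product $N_+N_-$ equals $1$ for type A and $M_2^2/\mu_2^2$ for type B. Hence $\varphi_3$ and $\varphi_2-2\varphi_0$ are regular there, and eq. (4.6) gives $\Psi=O(\log x)$. The residues of $\varphi_1$ and $\varphi_2$ at $x=0$ are $1$ and $-2$. Therefore

$$dY=\epsilon\,(2\varphi_1+Y\varphi_2),\qquad Y(0)=1,\tag{4.7}$$

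has a solution that is holomorphic at $x=0$. Together with $dh=-2\epsilon h\varphi_0$, eqs. (4.6) and (4.7) give

$$d(hY\Psi)=2\epsilon\,h\Psi\varphi_1-\tfrac12hY\big(\varphi_4+T_2\varphi_3-T\varphi_7\big).$$

The product $hY\Psi$ vanishes at both endpoints. We arrive at a formula that is exact in $\epsilon$:

$$J=\frac{\pi}{4\epsilon\sin\pi\epsilon}\int_0^1h\,Y\,\big(\varphi_4+T_2\varphi_3-T\varphi_7\big).\tag{4.8}$$

If a singular point of the $\varphi_i$ lies on $(0,1)$, we first deform the path in eq. (4.2) slightly. This is allowed because its integrand is analytic there.

To expand eq. (4.8) in $\epsilon$, we need its behavior at $x=0$.

For type A we have $\xi_\pm=x\,b_3^{\pm1}$. All forms are rational, $T=T_3$ is constant, $\varphi_4=2\,dx/x$, and $\varphi_7$ is regular at $x=0$. The only singular term of the integrand is $2x^{2\epsilon-1}dx$, which integrates to $1/\epsilon$.

For type B we set $B=x(x+\beta_2)(1+\beta_2x)$ and $P=2x(x+\beta_2)N-(1-x^2)A$. Then

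$$\xi_\pm=\frac{A\pm\beta_1y}{2(1+\beta_2x)},\qquad y^2=\frac{A^2-4B}{\beta_1^2},\qquad \varphi_7=d\log\frac{P+\beta_1(1-x^2)y}{P-\beta_1(1-x^2)y}.\tag{4.9}$$

Here $y^2$ is a monic quartic, and we choose $y(0)=1$. In $\varphi_7$, the product of numerator and denominator is $4BN_+N_-$, and the denominator equals $-2\beta_1$ at $x=0$. So $\varphi_7$, like $\varphi_4$, has residue $1$ at $x=0$. Since $\xi_+\to\beta_1$ and $\xi_+\xi_-\sim\beta_2x$, eq. (4.4) gives

$$T=1-Cx^\epsilon+O(x,x^{1+\epsilon}),\qquad C=C_\epsilon\,\beta_2^{\epsilon}\,\beta_1^{-2\epsilon}.$$

If $\beta_1<0$, its phase is the limit of that of $\xi_+$. The only singular term of the integrand is now $Cx^{3\epsilon-1}dx$, which integrates to $C/(3\epsilon)$.

Let $[\varphi_{i_1},\dots,\varphi_{i_k}]$ be the regularized iterated integral from $0$ to $x$, with the leftmost form integrated last. We write $\varphi^k$ for $k$ repeated entries. The differential equations and the behavior at $x=0$ give

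$$\begin{aligned}h&=\sum_{k\ge0}(-2\epsilon)^k[\varphi_0^k],\qquad Y=\sum_{k\ge0}\epsilon^k\big([\varphi_2^k]+2\epsilon\,[\varphi_2^k,\varphi_1]\big),\\ T&=\sum_{k\ge0}(-\epsilon)^k\big((1-C)[\varphi_5^k]+\epsilon\,[\varphi_5^k,\varphi_6]\big)\qquad\text{(type B)}.\end{aligned}\tag{4.10}$$

Once the singular term is subtracted, the integral in eq. (4.8) is holomorphic near $\epsilon=0$ and can be expanded under the integral sign. The subtraction has zero regularized integral, because $[(dx/x)^k]$ vanishes at $x=1$. Our final result for the basic integrals is

$$\boxed{\begin{aligned}
\mathcal A&=\frac{\pi}{4\epsilon\sin\pi\epsilon}\Big\{\frac1\epsilon+\big[\varphi_4+T_2\varphi_3-T_3\varphi_7,\ hY\big]\Big\}_{x=1},\\
\mathcal B&=\frac{\pi}{4\epsilon\sin\pi\epsilon}\Big\{\frac{C}{3\epsilon}+\big[\varphi_4+T_2\varphi_3,\ hY\big]-\big[\varphi_7,\ hYT\big]\Big\}_{x=1}.
\end{aligned}}\tag{4.11}$$

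Here $hY$ and $hYT$ are shuffle products of the series (4.10), and $[\varphi,\,\cdot\,]$ prepends $\varphi$ to every word. The outermost forms are regular at $x=1$, so every term is finite.

## V. A short summary of the structure

*Integration kernels:* All words in $\mathcal A$ are MPLs. In $\mathcal B$, the forms $\varphi_0,\dots,\varphi_5$ are rational, and hence combinations of the $\psi_1(c,x)\,dx$. For the other two we use

$$d\log\frac{F+Hy}{F-Hy}=\Big(2F'-F\,\frac{n'}n\Big)\frac{dx}{Hy},\qquad n=F^2-H^2y^2 .$$

Choosing $y_c=A(c)/\beta_1$ at the zeros of $B$, we get

$$\frac{\varphi_6}{dx}=\Big(\beta_2+\frac1{\beta_2}-\frac{2\alpha_3}{\beta_1}\Big)\frac{\psi_0(0,x)}{c_4}+\psi_{-1}(\infty,x)-\psi_1(0,x)-\sum_{B(c)=0}\psi_{-1}(c,x),$$

$$\frac{\varphi_7}{dx}=\frac{2P'-P\,\partial_x\log(BN_+N_-)}{\beta_1(1-x^2)\,y}.$$

The apparent poles of $\varphi_7$ at $x=\pm1$ are absent, since the argument of the logarithm in eq. (4.9) equals $1$ there. Partial fractioning therefore expresses $\varphi_7$ through the kernels (2.2), with poles at infinity and at the zeros of $BN_+N_-$. Every word in $\mathcal B$ is thus a combination of functions $\mathrm E_4(\ldots;1)$ with algebraic kernels. At any order in $\epsilon$, at most two kernels in a word contain $y$.

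*The elliptic curves:* The curve (4.9) is the locus $f=0$, that is,

$$(\mu_0+\mu_1x+\mu_2/u)(\mu_0+\mu_1/x+\mu_2u)=M_3^2 .$$

In the projective coordinates $(x_0:x_1:x_2)=(\mu_0:\mu_1x:\mu_2/u)$, with $x_3=-x_0-x_1-x_2$, it reads

$$\frac{\mu_0^2}{x_0}+\frac{\mu_1^2}{x_1}+\frac{\mu_2^2}{x_2}+\frac{M_3^2}{x_3}=0 .$$

This is the sunrise curve, and it is symmetric in the four masses. Hence eq. (3.4) consists of two polylogarithmic terms, three terms on the curve of the sunrise $(135)$, and three on the curve of the sunrise $(234)$. No term contains both curves.

*Analytic continuation:* The forms (4.5) depend algebraically on the parameters. Along any path of generic complex parameters, eq. (4.11) can be continued by deforming the contour ahead of the moving singular points. Equation (3.4) holds on an open set of real masses, so it survives this continuation. This removes the triangle inequalities and the restriction on $s$.

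## VI. Several applications

### A. The tetrahedron from a dispersion relation

Take $m_6$ in the open first quadrant. Real values follow by continuation.

The function $I(\omega)$ is rational and even, and it vanishes at infinity. In eq. (3.2), the poles at $\pm\omega=E_1-E_2$ and $\pm\omega=E_4-E_5$ cancel, because they arise when two poles on the same side of the contour merge. Only simple poles at $\omega=\pm E_S$ remain, where $E_S=\sum_{e\in S}E_e$ and $S\in\{12,45,135,234\}$. Thus

$$I(\omega)=\sum_S\frac{r_S}{E_S^2-\omega^2}.$$

By absolute convergence we may integrate over $p$ at fixed $\mathbf k,\mathbf l$. Each term gives a difference of one-loop tadpoles, and so

$$V=\Gamma(\epsilon-1)\int d\sigma\,\Big[m_6^{2-2\epsilon}\,I(m_6)+\sum_S\frac{E_S^{2-2\epsilon}\,r_S}{m_6^2-E_S^2}\Big].\tag{6.1}$$

The first term is given by eq. (3.4) at $\omega=m_6$. The $r_S$ are read off from the poles at $\omega=+E_S$ of the eight tree terms:

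- $S=12$ arises from the three terms that contain $2^+$;
- $S=45$ arises from the three terms that contain $5^-$;
- $S=234$ arises from $2^+3^+$, and $S=135$ from $3^-5^-$.

At each such pole a third line $c$ goes on shell, with $D_c\simeq2E_c(E_S-\omega)$. The contribution to $r_S$ is $2E_S/(8E_aE_bE_c)$ times the two remaining propagators. The factor $m_6^2-E_S^2$ is $D_6$. Putting the lines $a,b,c$ on shell in eq. (3.3) gives

$$\frac{2E_S^{3-2\epsilon}\,d\sigma}{8E_aE_bE_c}=\mathcal N\,(m_am_bm_c)^{2-2\epsilon}(4\mathcal G)^{-\epsilon}d^3\gamma .$$

All of $\mathcal D$ is covered, because $p$ is a sum of future-directed on-shell momenta and so always has a rest frame. We therefore meet the same basic integrals again:

$$\boxed{\,V=\frac{\Gamma(\epsilon-1)}{\Gamma(2-2\epsilon)}\Big[\sum_{ab}(m_am_bm_6)^{-2\epsilon}X_{ab}(m_6)+\sum_{abc}(m_am_bm_c)^{-2\epsilon}X_{abc}\Big]\,}\tag{6.2}$$

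| $abc$ | $(q_0,q_1,q_2)$ | $X_{abc}$ |
|---|---|---|
| $1^-2^+3^+$ | $(k_2,-k_1,k_3)$ | $+\mathcal A(m_2,m_1,m_3\vert m_6,m_5,m_4)$ |
| $3^-4^+5^-$ | $(-k_5,k_4,-k_3)$ | $+\mathcal A(m_5,m_4,m_3\vert m_6,m_2,m_1)$ |
| $1^-3^-5^-$ | $(-k_3,-k_1,-k_5)$ | $-\mathcal B(m_3,m_1,m_5\vert m_4,m_2,m_6)$ |
| $2^+3^+4^+$ | $(k_3,k_2,k_4)$ | $-\mathcal B(m_3,m_2,m_4\vert m_5,m_1,m_6)$ |
| $1^-2^+4^-$ | $(-k_1,k_2,-k_4)$ | $-\mathcal B(m_1,m_2,m_4\vert m_6,m_3,m_5)$ |
| $1^+4^+5^-$ | $(k_4,-k_5,k_1)$ | $-\mathcal B(m_4,m_5,m_1\vert m_6,m_3,m_2)$ |
| $1^-2^+5^-$ | $(k_2,-k_1,k_5)$ | $-\overline{\mathcal B}(m_2,m_1,-m_5\vert m_6,m_3,m_4)$ |
| $2^+4^+5^-$ | $(-k_5,k_4,-k_2)$ | $-\overline{\mathcal B}(m_5,m_4,-m_2\vert m_6,m_3,m_1)$ |

The first six entries are admissible. This follows from $\operatorname{Im}m_6^2>0$ and from the triangle inequalities, which also imply $m_5<m_1+m_2+m_4$ and $m_2<m_1+m_4+m_5$. The last two integrands have poles at $E_{12}=E_{45}$ that cancel in their sum. In appendix B we show that they can be integrated separately, with

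$$\overline{\mathcal B}=\tfrac12\big(\mathcal B|_{M_3^2+i0}+\mathcal B|_{M_3^2-i0}\big).\tag{6.3}$$

Both boundary values are given by eq. (4.11), continued as in section V.

The tetrahedron is thus a sum of four polylogarithmic terms and of four terms on each of three sunrise curves. These curves have masses $(1,3,5,6)$, $(2,3,4,6)$ and $(1,2,4,5)$.

### B. All other members of the two families

We first show that every member is obtained from $K$ or $V$ by differentiation. Let $I_\nu(d)$ denote the integral with propagator powers $\nu_e$. Let $\mathcal M_d$ be the span of those with all $\nu_e\ge1$, over the rational functions of $d$ and the kinematic invariants. This is the span of the mass derivatives of $K$, or of $V$.

We use two known facts. First, each family has finitely many master integrals [18], so $\mathcal M_d$ is finite-dimensional. Second, $I_\nu(d)=\mathcal U(-\partial/\partial m_e^2)\,I_\nu(d+2)$, where $\mathcal U$ is the first Symanzik polynomial [19]. Hence $\mathcal M_d\subset\mathcal M_{d+2}$. The substitution $d\to d+2$ maps a basis of $\mathcal M_d$ to a basis of $\mathcal M_{d+2}$. The dimensions therefore agree, and $\mathcal M_d=\mathcal M_{d+2}$.

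Next we use the $L$-loop representation of ref. [20], with $\mathcal F$ the second Symanzik polynomial:

$$I_\nu(d)=\frac{\Gamma(d/2)}{\Gamma\big((L+1)d/2-\sum\nu_e\big)}\int_0^\infty\prod_e\frac{x_e^{\nu_e-1}dx_e}{\Gamma(\nu_e)}\,(\mathcal U+\mathcal F)^{-d/2}.$$

An integration by parts in $x_e$ raises $\nu_e$ by one and replaces $(\mathcal U+\mathcal F)^{-d/2}$ by a polynomial times $(\mathcal U+\mathcal F)^{-d/2-1}$. It therefore writes $I_\nu(d)$ in terms of integrals in $d+2$ dimensions, in which $\nu_e$ has increased and no index has decreased. This identity holds where the integrals converge, and hence for all $\nu$ by continuation. Repeating the step shows that any $I_\nu(d)$ lies in $\mathcal M_{d+2n}$ for large $n$, and hence in $\mathcal M_d$. The same holds for $I_\nu(d+2j)$ with any $j\in\mathbb Z$.

It remains to differentiate eq. (4.8), with its singular term subtracted. At each order in $\epsilon$, the integrand near an endpoint is a polynomial in $\log x$ or $\log(1-x)$, whose coefficients are holomorphic in $x$ and the masses. We may therefore differentiate under the integral sign. The coefficients of $h$ and $Y$ are MPLs, and the equation for $dT$ also holds for variations of the masses. Every derivative is thus a convergent integral of a sum of terms $R(x,y)\,\mathcal X(x)$. Here $R$ is rational and $\mathcal X$ is an $\mathrm E_4$ with algebraic kernels, up to factors that are MPLs of the masses.

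Any form $R\,dx$ is the sum of the differential of a rational function, a combination of algebraic kernels, and a multiple of $dZ_4$ [2,3]. We integrate the first piece by parts, which shortens $\mathcal X$. The second piece is integrated by the definition of $\mathrm E_4$. For the third, write $\partial_x\mathcal X=\psi\,\mathcal X_1$, so that

$$\int\mathcal X\,dZ_4=Z_4\mathcal X-\int Z_4\,\psi\,\mathcal X_1\,dx .$$

The definitions of the higher kernels in ref. [3] are

$$\begin{aligned}\frac{c_4Z_4}{y}&=\psi_1(\infty,x),&\frac{Z_4}{x-c}&=\psi_2(c,x)+Z_4',\\ \frac{y_cZ_4}{(x-c)y}&=\psi_{-2}(c,x),&\frac{xZ_4}y&=\psi_{-2}(\infty,x)+\frac1{c_4}.\end{aligned}$$

The extra terms $Z_4'$ and $1/c_4$ are rational in $x,y$ and multiply the shorter word $\mathcal X_1$. The procedure therefore terminates.

We have proved the following statement.

> *For generic kinematics, every Laurent coefficient of every integral in the two-loop two-point family or the three-loop vacuum family, around any even dimension, is a linear combination of MPLs and regularized values $\mathrm E_4(\ldots;1)$. Each term involves at most one sunrise curve. The coefficients are built from algebraic functions, MPLs, $Z_4(0)$, $Z_4(1)$ and the ratio $\eta_1/\omega_1$ of quasi-period to period. Only the outermost kernel of an $\mathrm E_4$ can be non-algebraic, and its index satisfies $|n|\le2$.*

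The sunrise integrals of ref. [3] are the members of the kite family with $\nu_2,\nu_4\le0$ in $2-2\epsilon$ dimensions.

### C. A check: cancellation of the poles

The basic integrals have triple poles, whereas $K$ is finite and $V$ has only a simple pole. Set $\ell_j=\log\beta_j$ and

$$Q(\beta,b)=\mathrm{Li}_2(1-\beta b)+\mathrm{Li}_2(1-\beta/b)+\log^2b .$$

Expanding the results of section IV gives

$$\frac{\sin\pi\epsilon}{\pi\epsilon}\,\mathcal A=\frac1{4\epsilon^3}-\frac1{2\epsilon}\Big(5\zeta_2+\sum_{j=1}^3\log^2b_j\Big)+O(1),$$

$$\frac{\sin\pi\epsilon}{\pi\epsilon}\,\mathcal B=\frac1{12\epsilon^3}-\frac{\ell_1+\ell_2}{6\epsilon^2}-\frac1\epsilon\Big[\frac{5\zeta_2}6+\frac{\ell_1^2-\ell_1\ell_2+\ell_2^2}3+\frac{Q(\beta_1,b_2)+Q(\beta_2,b_1)}2\Big]+O(1).$$

These expressions have the symmetry $1\leftrightarrow2$ of eq. (3.1), although our parametrization does not. The function $Q$ obeys $Q(\beta,b)+Q(1/\beta,b)=\log^2b-\log^2\beta$. For a triangle with sides $m_a,m_b,m_c$ and opposite angles $\vartheta_a,\vartheta_b,\vartheta_c$, it also obeys

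$$Q\Big(\frac{m_a}{m_c},e^{i\vartheta_b}\Big)+Q\Big(\frac{m_b}{m_c},e^{i\vartheta_a}\Big)=2\zeta_2-2\log\frac{m_a}{m_c}\log\frac{m_b}{m_c}-(\pi-\vartheta_c)^2 .$$

With these two identities, all three poles cancel in eq. (3.4) and in the bracket of eq. (6.2), as they must.

## VII. Conclusion

Equations (3.4), (4.11) and (6.2) give the five-mass kite and the six-mass tetrahedron in terms of elliptic polylogarithms, to all orders in $\epsilon$. By section VI B, the functions used for the sunrise in ref. [3] suffice for both complete families, and only the first two levels of their infinite tower of kernels are ever needed. Compared with ref. [10], the two curves of the kite are separated and stay fixed along the integration path. Compared with ref. [12], the last integration is carried out and the dependence on $\epsilon$ is complete.

Our results are stated for generic masses. Vanishing or coinciding masses may require limits that we have not worked out. For the other members of the families, we have shown that the differential operators exist, but we have not listed them. We have made no numerical evaluation. The algorithm of ref. [21] for eMPLs with arbitrary arguments is a natural tool for this. It would also be interesting to see whether eq. (6.2) explains the reductions of special tetrahedra to ordinary polylogarithms found empirically in ref. [12].

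## Appendix A: Convergence of the basic integrals

Below, $c$ denotes positive constants. For admissible parameters we have $|L_j|\ge c\,\gamma_j$ for $j=1,2$. We also have $|L_3|\ge c\,(1+|\gamma_3-\gamma_*|)$, where $\gamma_*=-\operatorname{Re}(\beta_1\gamma_1+\beta_2\gamma_2+\alpha_3)$.

Write $\mathcal G=(\gamma_3-\gamma_-)(\gamma_+-\gamma_3)$, and let $W=\gamma_+-\gamma_-=2[(\gamma_1^2-1)(\gamma_2^2-1)]^{1/2}$. One of the two factors of $\mathcal G$ is at least $W/2$. Hence

$$\int_{\gamma_-}^{\gamma_+}\frac{\mathcal G^{-\epsilon}\,d\gamma_3}{1+|\gamma_3-\gamma_*|}\le\Big(\frac W2\Big)^{-\epsilon}\sum_\pm\int_{\mathbb R}\frac{|\gamma_3-\gamma_\pm|^{-\epsilon}\,d\gamma_3}{1+|\gamma_3-\gamma_*|}\le c\,W^{-\epsilon}.$$

The last bound is uniform in $\gamma_*$, because each integral is largest for $\gamma_*=\gamma_\pm$. The remaining integrals $\int_1^\infty(\gamma_j^2-1)^{-\epsilon/2}d\gamma_j/\gamma_j$ converge. The same estimate applies if $L_3$ has zeros but is replaced by $1+|L_3|$.

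## Appendix B: The spurious singularity in the tetrahedron

Let $F$ and $\tilde F$ be the integrands in eq. (6.1) that belong to the last two rows of the second table. Their singular denominators are, respectively,

$$D_4=(E_{45}-E_{12})(E_{12}+E_4-E_5),\qquad D_1=(E_{12}-E_{45})(E_{45}+E_1-E_2).$$

The second factors are bounded below by positive constants. Indeed, $|E_4-E_5|\le|m_4-m_5|<m_1+m_2$, and similarly $|E_1-E_2|\le|m_1-m_2|<m_4+m_5$. The sum $F+\tilde F$ is integrable, because the full integrand and the other fourteen terms are.

*Inserting a cutoff.* Let $\chi$ be smooth, compactly supported and equal to $1$ near $0$. Put $\chi_S=\chi(E_S/\Lambda)$. Then

$$F\chi_{12}+\tilde F\chi_{45}=(F+\tilde F)\chi_{12}+\tilde F\,(\chi_{45}-\chi_{12}).$$

Uniformly in $\Lambda$ we have $|\chi_{45}-\chi_{12}|\le c\,|E_{12}-E_{45}|/(E_{12}+E_{45})$, and therefore $|\chi_{45}-\chi_{12}|/|D_1|\le c/(1+|D_1|)$. By appendix A and dominated convergence, the integral of the left-hand side tends to $\int d\sigma\,(F+\tilde F)$ as $\Lambda\to\infty$.

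*Separating the terms.* Fix $\Lambda$, integrate over the angle between $\mathbf k$ and $\mathbf l$, and use $E_{12},E_{45}$ as variables. Each term becomes $1/(E_{12}-E_{45})$ times a smooth function times $(|\mathbf k||\mathbf l|)^{1-2\epsilon}$. For $\epsilon<1/2$ this numerator, extended by zero below the thresholds, is Hölder continuous.

Now remove the strip $|E_{12}-E_{45}|<\delta$. Integrate $F$ first over $E_{45}$, and $\tilde F$ first over $E_{12}$. These inner integrals converge absolutely at infinity. As $\delta\to0$ they tend to principal values, uniformly on the support of the cutoff. By the Sokhotski–Plemelj formula, each principal value is the mean of the limits $\eta\to0$ of the integrals with $M_3^2\to M_3^2\pm i\eta$. These limits are uniform on the same set, and for $\eta>0$ the parameters are admissible.

*Removing the cutoff.* In each term the cutoff depends only on $(q_0+q_1)^2$, that is, only on $x$. It differs from $1$ only on an interval near $x=0$ that shrinks as $\Lambda\to\infty$. For generic masses there is an interval $(0,x_0]$ free of singular points of the $\varphi_i$ for all small $\eta$. On it $T$ is uniformly bounded by eq. (4.4), and $\Psi(x_0)$ is bounded by the previous step. Equation (4.6) then gives $|\Psi|\le c\,(1+|\log x|)$ uniformly in $\eta$.

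Since $h\varphi_1=O(x^{2\epsilon-1})\,dx$, the effect of the cutoff on eq. (4.2) tends to zero uniformly in $\eta$. The limits $\eta\to0$ and $\Lambda\to\infty$ therefore commute, which proves eq. (6.3).
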